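# Regularity of special difference divisors by restriction to one section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terstiege proved that the difference divisors $\mathcal Z(j)-\mathcal Z(j/p)$ on the unramified unitary Rapoport–Zink space of signature $(1,n-1)$ are regular. We give a short proof with no induction. Through any closed point of such a divisor we construct a Witt vector valued point of the ambient space that meets the divisor with multiplicity one.

## 1. Introduction

### The setting

Let $p\ge 3$ be a prime and let $n\geq 1$. Put $\mathbb F=\overline{\mathbb F}_p$, $W=W(\mathbb F)$ and $W_k=W/p^kW$. Write $\sigma$ for the Frobenius of $W$ and $\operatorname{ord}$ for its valuation, with $\operatorname{ord}p=1$ and $\operatorname{ord}0=\infty$.

We use the setting of [KR] and [T2]. The Rapoport–Zink space $\mathcal N$ classifies tuples $(X,\iota,\lambda,\rho)$ over $W$-schemes $S$ on which $p$ is locally nilpotent. Here:

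- $X$ is a $p$-divisible group of dimension $n$ and height $2n$;
- $\iota$ is a $\mathbb Z_{p^2}$-action of signature $(1,n-1)$;
- $\lambda$ is a principal polarization whose Rosati involution induces conjugation on $\mathbb Z_{p^2}$;
- $\rho$ is a $\mathbb Z_{p^2}$-linear quasi-isogeny of height $0$, over $S\otimes_W\mathbb F$, to a fixed supersingular object $\mathbb X$, and it respects the polarizations locally up to $\mathbb Z_p^\times$.

Let $\overline{\mathbb Y}$ be the supersingular object of signature $(0,1)$ over $\mathbb F$, and let $\overline Y$ be its canonical lift to $W$. The space of special homomorphisms is
$$\mathbb V=\operatorname{Hom}_{\mathbb Z_{p^2}}(\overline{\mathbb Y},\mathbb X)\otimes\mathbb Q .$$
For $0\ne j\in\mathbb V$, the special cycle $\mathcal Z(j)\subset\mathcal N$ is the locus where $\rho^{-1}\circ j$ lifts to a homomorphism $\overline Y\to X$.

The formal scheme $\mathcal N$ is locally formally of finite type over $W$. Its completed local ring at a point $x\in\mathcal N(\mathbb F)$ is
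$$R\cong W[[t_1,\dots,t_{n-1}]],$$
and $\mathcal Z(j)$ is a possibly empty effective Cartier divisor [KR, §2.1 and Proposition 3.5]. Let $f_j\in R$ be an equation of $\mathcal Z(j)$ at $x$. Since $\mathcal Z(j/p)\subset\mathcal Z(j)$, the *difference divisor*
$$\mathcal D(j)=\mathcal Z(j)-\mathcal Z(j/p)$$
is effective, with equation $d_j=f_j/f_{j/p}\in R$ at $x$.

A *section through $x$* is a $W$-morphism $s:\operatorname{Spf}W\to\mathcal N$ lifting $x$. Equivalently, it is a local $W$-algebra homomorphism $s^*:R\to W$.

**Theorem.** *Let $0\neq j\in\mathbb V$. For every $x\in\mathcal Z(j)(\mathbb F)$ there is a section $s$ through $x$ with $\operatorname{ord}(s^*d_j)=1$. Consequently $\mathcal D(j)$ is regular, and $\mathcal D(j)(\mathbb F)=\mathcal Z(j)(\mathbb F)$.*

### Previous proofs

Regularity is due to Terstiege, in [T1] for $n=3$ and in [T2] for all $n$. The proof in [T2] is a double induction, on $n$ and on the power of $p$ dividing $j$. It uses the low-dimensional cases, an embedding of the space for $n-1$ into the space for $n$, and an auxiliary regular divisor. Its key input is a theorem of Rapoport, Terstiege and Zhang on super-general points [RTZ, Theorem 10.7], whose proof uses Zink's theory of windows.

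The simplest previous proof that I know is Zhu's [Z], which replaces windows by Grothendieck–Messing theory. Zhu first determines the formally smooth locus of the special cycles. He then proves a commutative algebra lemma about sequences of elements in a formally smooth algebra. Finally, by a series of deformation computations, he verifies its hypotheses for the equations of the whole sequence $\mathcal D(p^aj)$, $a\ge0$ (see [Z, §1.3 and §§3–5]). He also obtains the equality $\mathcal D(j)(\mathbb F)=\mathcal Z(j)(\mathbb F)$ and the smooth locus of $\mathcal D(j)$. His results cover finite extensions of $\mathbb Q_p$ and GSpin spaces as well, which are not treated here.

### What is new

The contribution of this note is the proof. Like Zhu, we use Grothendieck–Messing theory. Its use to describe special cycles is standard [KR, proof of Proposition 3.5], and testing them on $W_k$-valued points appears in [S] and [Z].

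The simplification is that one well-chosen section suffices. Along it, $f_j$ and $f_{j/p}$ have finite valuations that differ by one. The only choice involved is that of a vector outside two proper subgroups of a Dieudonné module.

This removes the inductions, the study of the smooth locus, the distinction between types of points, and the lemma on sequences. No result of [T1], [T2], [RTZ] or [Z] is used, nor is the flatness of $\mathcal Z(j)$. Section 2 recalls the classical inputs, and Section 3 is the whole proof. Section 4, which is not needed for the Theorem, shows that the same calculation gives the smooth locus.

## 2. Classical inputs

Fix a point $x=(X,\iota,\lambda,\rho)\in\mathcal N(\mathbb F)$.

### Dieudonné modules

We follow [KR, §2.1]. The covariant Dieudonné module of $X$ is graded by the action of $\mathbb Z_{p^2}$:
$$M=M_0\oplus M_1 .$$
Each $M_i$ is free of rank $n$ over $W$. The operators $F$ and $V$ have degree one, and $FV=VF=p$. The polarization gives a perfect alternating form on $M$ for which $M_0$ and $M_1$ are isotropic and $\langle Fy,z\rangle=\langle y,Vz\rangle^\sigma$. Hence
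$$\langle Vy,Vz\rangle^\sigma=p\,\langle y,z\rangle. \tag{1}$$

We have $\operatorname{Lie}X=M/VM$. So the signature condition says that $VM_0/pM_1$ is a line in $M_1/pM_1$ and that $VM_1/pM_0$ is a hyperplane in $M_0/pM_0$. By (1), this hyperplane is the annihilator of this line.

The Dieudonné module of $\overline{\mathbb Y}$ is $We_0\oplus We_1$, with $e_i$ of degree $i$, $Ve_1=e_0$ and $Ve_0=pe_1$. For $j\in\mathbb V$, let
$$w_j\in M_1[1/p]$$
be the image of $e_1$ under $\rho^{-1}\circ j$. The image of $e_0$ is then $Vw_j$. Thus $w_j\neq0$ if $j\ne0$, and $w_{j/p}=w_j/p$. A quasi-homomorphism over $\mathbb F$ is a homomorphism exactly when it preserves the Dieudonné lattices, so
$$x\in\mathcal Z(j)(\mathbb F)\iff w_j\in M_1. \tag{2}$$

### The Grothendieck–Messing theorem

Since $p\ge3$, the divided powers on $pW_k$ are nilpotent for every $k\geq1$. The theorem [M, Chapter V, Theorem 1.6] therefore applies directly to $W_k\to\mathbb F$, and says the following.

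> Taking the special fibre and the Hodge filtration is an equivalence from $p$-divisible groups over $W_k$ to pairs $(G,L)$. Here $G$ is a $p$-divisible group over $\mathbb F$, and $L\subset M(G)/p^kM(G)$ is a direct summand lifting $VM(G)/pM(G)$. A morphism $(G,L)\to(G',L')$ is a homomorphism $G\to G'$ that carries $L$ into $L'$.

The Lie algebra of the lift is the quotient of $M(G)/p^kM(G)$ by $L$. The equivalence is compatible with reduction in $k$ and with duality (for duality see [BBM, §5.3]). In particular, a $\mathbb Z_{p^2}$-action lifts if and only if $L$ is graded, and a principal polarization lifts if and only if $L=L^\perp$. Identities between homomorphisms, such as the Rosati condition, persist in the lift because reduction is faithful.

For example, the Hodge filtration of $\overline Y\otimes W_k$ is a graded summand lifting $\mathbb Fe_0$. It therefore equals $W_ke_0$.

## 3. The proof

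**Lemma.** *Let $u\in M_0$ satisfy $Vu\notin pM_1$. There is a section $s_u$ through $x$ such that, for every nonzero $j\in\mathbb V$ with $w_j\in M_1$,*
$$\operatorname{ord}(s_u^*f_j)=1+\operatorname{ord}\langle u,w_j\rangle. \tag{3}$$

*Proof.* Since $Vu\notin pM_1$ and the form is perfect, the linear map
$$\ell=\langle Vu,\,\cdot\,\rangle:M_0\to W$$
is surjective. Put
$$L=\ker\ell\,\oplus\, W\!\cdot\! Vu\ \subset\ M_0\oplus M_1 .$$
This is a graded isotropic direct summand of rank $n$, so $L=L^\perp$. Modulo $p$ it is the sum of the line $VM_0/pM_1$ and its annihilator $VM_1/pM_0$. Hence $L$ lifts $VM/pM$.

By the Grothendieck–Messing theorem, $L$ defines compatible lifts of $(X,\iota,\lambda)$ to all the rings $W_k$. They have signature $(1,n-1)$, because the graded pieces of $M/L$ have ranks $1$ and $n-1$. Since $W_k/pW_k=\mathbb F$, the given $\rho$ is a framing for each of them. These lifts form the section $s_u$.

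Let $k\ge1$. By the definition of $\mathcal Z(j)$, we have $s_u^*f_j\in p^kW$ if and only if the homomorphism $\rho^{-1}\circ j$ lifts over $W_k$. This happens if and only if it carries $W_ke_0$ into $L/p^kL$. As $e_0$ maps to $Vw_j\in M_0$, the condition is
$$\ell(Vw_j)=\langle Vu,Vw_j\rangle\in p^kW .$$
By (1), this is equivalent to $p\langle u,w_j\rangle\in p^kW$. Since $k$ is arbitrary, (3) follows. ∎

*Proof of the Theorem.* Let $x\in\mathcal Z(j)(\mathbb F)$. By (2), we can write $w_j=p^aw$ with $a\geq0$ and $w\in M_1\smallsetminus pM_1$. Consider the subgroups
$$\{u\in M_0: Vu\in pM_1\}\qquad\text{and}\qquad\{u\in M_0:\langle u,w\rangle\in pW\}.$$
The first is proper because $VM_0/pM_1\neq0$. The second is proper because the form is perfect. A group is never the union of two proper subgroups, so we may choose $u\in M_0$ outside both.

For $s=s_u$ we then have
$$\operatorname{ord}(s^*f_j)=a+1,\qquad \operatorname{ord}(s^*f_{j/p})=a .$$
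The first equality is (3). The second is (3) applied to $j/p$ if $a\geq1$. If $a=0$, it holds because $f_{j/p}$ is a unit, by (2). Subtracting gives
$$\operatorname{ord}(s^*d_j)=1 .$$

Let $\mathfrak m$ be the maximal ideal of $R$. The local homomorphism $s^*$ sends units to units and sends $\mathfrak m^2$ into $p^2W$. Therefore $d_j\in\mathfrak m\smallsetminus\mathfrak m^2$. So $x$ lies on $\mathcal D(j)$, and the completed local ring $R/(d_j)$ is regular. Every closed point of $\mathcal D(j)$ is an $\mathbb F$-point of $\mathcal Z(j)$, so the Theorem follows. ∎

## 4. Complement: the smooth locus

In the earlier proofs, information about smoothness over $W$ comes before regularity. Here it can be read off afterwards. The following is a Dieudonné module form of Zhu's criterion [Z, Theorem 1.2.1(ii)].

**Proposition.** *Let $0\ne j\in\mathbb V$ and $x\in\mathcal Z(j)(\mathbb F)$. If $Vw_j\notin pM_0$, then $\mathcal D(j)$ is formally smooth over $W$ at $x$. If $Vw_j\in pM_0$, in particular if $x\in\mathcal Z(j/p)(\mathbb F)$, then $d_j\in pW^\times+\mathfrak m^2$.*

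*Proof.* In $\mathfrak m/\mathfrak m^2$, write $d_j=c_0p+\sum_{i\ge1} c_it_i$ with $c_i\in\mathbb F$. By the Theorem, the $c_i$ are not all zero. The sections through $x$ are the maps $t_i\mapsto pb_i$ with $b_i\in W$, and for such a section $s^*d_j/p$ reduces to $c_0+\sum_{i\ge1} c_i\bar b_i$. So exactly one of the following holds.

- **(a)** Some $c_i$ with $i\ge1$ is nonzero. Then $R/(d_j)$ is a power series ring over $W$, and some section has $\operatorname{ord}(s^*d_j)\geq2$.
- **(b)** We have $d_j\in pW^\times+\mathfrak m^2$. Then every section has $\operatorname{ord}(s^*d_j)=1$.

Every section through $x$ is of the form $s_u$. Indeed, its Hodge filtration is a graded summand $L_0\oplus L_1$ equal to its own annihilator. The summand $L_1$ lifts the line $VM_0/pM_1$, so it is generated by some $Vu\notin pM_1$, and $L_0$ is the annihilator of $Vu$ in $M_0$. Note also that $Vu\notin pM_1$ is equivalent to $u\notin FM_1$. Moreover $FM_1/pM_0$ is a hyperplane, since $V$ maps $M_0/FM_1$ bijectively onto $VM_0/pM_1$.

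Suppose first that $w_j\in pM_1$. Applying (3) to $j$ and $j/p$ gives $\operatorname{ord}(s_u^*d_j)=1$ whenever $\langle u,w_j\rangle\ne0$. The reduction of $s_u$ modulo $p^2$ depends only on $u$ modulo $p^2M_0$. Every such class contains an element with $\langle u,w_j\rangle\neq0$. Hence (b) holds.

Suppose now that $w_j\notin pM_1$, so that $d_j$ is a unit multiple of $f_j$. By (3), case (b) holds if and only if $\langle u,w_j\rangle$ is a unit for all $u\in M_0\smallsetminus FM_1$. This says that the hyperplane annihilating $w_j$ in $M_0/pM_0$ is contained in $FM_1/pM_0$, and hence equals it. Equivalently, $\langle FM_1,w_j\rangle\subset pW$. Since $\langle Fy,w_j\rangle=\langle y,Vw_j\rangle^\sigma$ and the form is perfect, this means $Vw_j\in pM_0$. ∎
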